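# Jet coalgebras are iterated differential equations: a sharp syzygy theorem for higher stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khavkine and Schreiber proved that, over a $V$-manifold in a differentially cohesive 1-topos, jet coalgebras are the same as formally integrable PDEs. We remove the hypothesis on the base and find the optimal extension to higher stacks. Every $n$-truncated jet coalgebra is a tower of $n+1$ formally integrable PDEs. Over a $d$-manifold, $\min(n,d)+1$ steps suffice for stacks satisfying Schlessinger's gluing condition, which include all Lie $n$-groupoids. Both bounds are attained over every manifold of positive dimension. The second bound comes from a Frobenius theorem, which describes jet coalgebras by first-order data and extends Marvan's theorem to singular spaces and higher stacks.

## 1. Introduction

### 1.1. Previous results

Let $\mathbf H$ be a differentially cohesive topos or $\infty$-topos [S1], with infinitesimal shape $\Im$. For an object $\Sigma$ with unit $\eta:\Sigma\to\Im\Sigma$, the *jet comonad* on $\mathbf H_{/\Sigma}$ is $J=\eta^*\eta_*$. Write $\epsilon$ for its counit and $\Delta$ for its comultiplication.

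A *PDE* is a monomorphism $E\hookrightarrow JY$. Its prolongation $E^\infty=JE\times_{JJY}JY$ is a subobject of $E$. The PDE is *formally integrable* if $E^\infty=E$ [KS, Def. 3.47].

- Marvan [Ma] identified jet coalgebras in fibred manifolds with Vinogradov's PDEs, which are described by Cartan distributions.
- Khavkine and Schreiber [KS, Thm. 3.52] proved that if $\mathbf H$ is a 1-topos and $\Sigma$ is a $V$-manifold, then the category $\mathrm{PDE}_{/\Sigma}(\mathbf H)$ of formally integrable PDEs is equivalent to $\mathrm{Coalg}(J)$. The comparison with classical jet bundles was completed in [GKSS].
- If $\eta$ is an effective epimorphism, descent gives $\mathrm{Coalg}(J)\simeq\mathbf H_{/\Im\Sigma}$, also for $\infty$-toposes [KS, Thm. 3.60], [S2, §3.4]. Work on higher and derived PDEs uses stacks over $\Im\Sigma$ [Pa, AY, KSY]. Descent does not say whether such a stack is cut out by equations.
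- First-order descriptions of descent to $\Im\Sigma$ are classical for modules [BO, §2]. In derived geometry, Lie algebroids give related descriptions for stacks with a deformation theory [GR, BMNS].

Khavkine and Schreiber remark that their notion of PDE extends to $\infty$-stacks "in a mechanical way". They also leave aside a synthetic treatment of the Cartan distribution [KS, Rem. 3.54]. We show that their theorem, read verbatim, fails already for 1-stacks. We then prove its sharp replacement, together with a synthetic form of Marvan's theorem.

### 1.2. New results

Factor $\eta$ as an effective epimorphism $p:\Sigma\to B$ followed by a monomorphism $i$. Since $i^*i_*\simeq\mathrm{id}$, we have $J\simeq p^*p_*$. The functor $p^*$ is conservative and preserves limits, so it is comonadic [HA, 4.7.3.5]. We therefore identify jet coalgebras with objects $X\to B$. The underlying bundle of $X$ is $E=p^*X$.

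For a coalgebra $X'$, let $p_{X'}:p^*X'\to X'$ be the projection. Call $X\to X'$ a **PDE morphism** if $X$ is a subobject, over $X'$, of $(p_{X'})_*Y$ for some $Y\to p^*X'$.

By Lemma 2.1 below, this means that $X$ is a formally integrable equation in a horizontal jet bundle over $X'$. In other words, it is an equation for new unknowns whose coefficients depend on a solution of $X'$, as for the differential coverings of [KV].

**Definition.** The *height* $\operatorname{ht}X$ is the least $h\ge1$ such that $X\to B$ is a composite of $h$ PDE morphisms. It is $\infty$ if there is no such $h$.

Thus $\operatorname{ht}X=1$ exactly when $X$ is a formally integrable PDE in the sense of [KS].

**Theorem A.** *Let $\Sigma$ be any object of $\mathbf H$.*

1. *If $\mathbf H$ is a 1-topos, then $\mathrm{PDE}_{/\Sigma}(\mathbf H)\simeq\mathrm{Coalg}(J)\simeq\mathbf H_{/B}$.*
2. *Let $\mathbf H$ be an $\infty$-topos, let $n\geq0$, and let $X$ be a coalgebra with underlying bundle $E$. If $E\to\Sigma\times_{\Im\Sigma}\Im E$ is $n$-truncated, then $\operatorname{ht}X\le n+1$. This applies in particular if $E\to\Sigma$ is $n$-truncated.*

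For the remaining results, $\mathbf H$ is the Cahiers $\infty$-topos and $\Sigma$ is a manifold of dimension $d\ge1$. Then $B=\Im\Sigma$.

A stack is *homogeneous* if it satisfies Schlessinger's gluing condition (§3.1). Examples include manifolds, arbitrary zero loci, microlinear sheaves and Lie $\infty$-groupoids. An *$r$-connection* is parallel transport between first-order neighbours, with coherent flatness data on infinitesimal simplices of dimension at most $r$ (§3.2).

**Theorem B (Frobenius theorem).** *For $r\ge d$, the $\infty$-category of jet coalgebras with homogeneous underlying bundle is equivalent to the $\infty$-category of homogeneous bundles over $\Sigma$ with an $r$-connection.*

**Theorem C (syzygy theorem).** *A jet coalgebra with homogeneous underlying bundle has height at most $d+1$.*

Neither theorem assumes that the bundle is smooth, finite-dimensional or truncated.

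**Theorem D (sharpness).** *Let $n\ge0$.*

1. *The coalgebra $K(U(1),n)\times B$, whose solutions are flat circle $n$-bundles, has height exactly $\min(n,d)+1$.*
2. *There is an $n$-truncated coalgebra of height exactly $n+1$.*
3. *If $\mathcal X$ is the stack of a Lie groupoid, then $\mathcal X\times B$ has height $1$ if and only if all isotropy groups are discrete.*

So the maximal height of an $n$-truncated coalgebra over a $d$-manifold is exactly $n+1$. Among homogeneous ones it is exactly $\min(n,d)+1$.

Theorem A has a short formal proof. The main work is in Theorems B–D.

## 2. Arbitrary bases

Here we use only that $\Im$ is a left exact localization. Write $u:\mathrm{id}\to p_*p^*$ for the unit. The first two lemmas hold for any effective epimorphism $p$.

**Lemma 2.1.** *A subobject $E\subset JY$ is formally integrable if and only if $E=p^*X$ for a subobject $X\subset p_*Y$. This $X$ is unique.*

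*Proof.* Put $Q=p_*Y$, so that $\Delta_Y=p^*u_Q$. Then $E^\infty=p^*X_E$, where
$$X_E=p_*E\times_{p_*p^*Q}Q\subset Q.$$
This proves "only if".

If $E=p^*X$, naturality of $u$ gives $X\subset X_E$, and so $E\subset E^\infty$. The reverse inclusion always holds, by the counit identity. Uniqueness follows because $p^*$ is conservative and preserves intersections. ∎

In a 1-topos, the morphisms of $\mathrm{PDE}_{/\Sigma}(\mathbf H)$ are defined as follows [KS, Defs. 3.40, 3.47]. Let $T=p^*p_!$ be the left adjoint of $J$, with monad unit $\iota$. A map $TA\to E$ is a *family of formal solutions* if its composite $\sigma:TA\to JY$ satisfies
$$\Delta_Y\,\sigma\,\iota_A=\tilde\sigma,$$
where $\tilde\sigma:A\to JJY$ is adjoint to $\sigma$. A morphism of PDEs is a bundle map that preserves such families.

**Lemma 2.2.** *In a 1-topos, a bundle map $\varphi:p^*X\to p^*X'$ between formally integrable PDEs preserves formal solutions if and only if $\varphi=p^*\psi$ for some $\psi:X\to X'$.*

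*Proof.* Put $Q=p_*Y$, and let $f:p_!A\to Q$ be adjoint to $\sigma\iota_A$. Under the bijections
$$\operatorname{Hom}(A,p^*p_*p^*Q)\cong\operatorname{Hom}(p_!A,p_*p^*Q)\cong\operatorname{Hom}(p^*p_!A,p^*Q),$$
the map $\Delta_Y\sigma\iota_A$ goes to $u_Qf$ and then to $p^*f$. The map $\tilde\sigma$ goes to $\sigma$. So the condition says that $\sigma=p^*f$.

Conversely, if $\sigma=p^*g$, then $f=g$ and the condition holds. Hence the families of formal solutions of $p^*X$ are exactly the maps $p^*f$ with $f:p_!A\to X$. Every $p^*\psi$ preserves them.

Now suppose $\varphi$ preserves them. Apply this to the counit $c:p_!p^*X\to X$, which is an effective epimorphism. We get $\varphi\circ p^*c=p^*g$ for some $g$. Since $p^*$ is faithful, $g$ coequalizes the kernel pair of $c$, so $g=\psi c$. As $p^*c$ is an epimorphism, $\varphi=p^*\psi$. ∎

*Proof of Theorem A(1).* The two lemmas give a fully faithful functor $\mathrm{PDE}_{/\Sigma}(\mathbf H)\to\mathbf H_{/B}$. For any $X$, the map $p^*u_X$ is a split monomorphism. Hence $u_X:X\to p_*p^*X$ is a monomorphism, and the functor is essentially surjective. ∎

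In an $\infty$-topos, a map with a retraction need not be a monomorphism. This is why towers appear.

**Lemma 2.3.**

1. *PDE morphisms are stable under base change.*
2. *For any $g:Y\to Y'$ over $\Sigma$, the map $p_*g$ is a PDE morphism.*
3. *For $n\ge0$, an $n$-truncated morphism $X\to X'$ is a composite of $n+1$ PDE morphisms.*

*Proof.* (1) is the Beck–Chevalley condition.

For (2), put $X'=p_*Y'$. Lifting $Z\to X'$ to $p_*Y$ is the same as lifting $p^*Z\to Y'$ to $Y$. Hence $p_*Y\simeq(p_{X'})_*(Y\times_{Y'}p^*X')$ over $X'$.

For (3), consider the unit $v:X\to X_1=(p_{X'})_*p_{X'}^*X$. Both functors are left exact, so $X_1\to X'$ is $n$-truncated.

The counit $p^*X_1\to p^*X$ is a retraction of $p^*v$. It is $n$-truncated, being a map between $n$-truncated objects over $p^*X'$. A section of an $n$-truncated map is $(n-1)$-truncated, because it is a base change of the diagonal. Truncatedness descends along effective epimorphisms, so $v$ is $(n-1)$-truncated.

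If $n=0$, then $v$ is a monomorphism and we are done. Otherwise apply induction to $v$, and compose with the PDE morphism $X_1\to X'$. ∎

*Proof of Theorem A(2).* The map $\Im i$ is a monomorphism with a section, so it is an equivalence. Hence $\Im$ inverts $p$ and all its base changes.

Put $C=B\times_{\Im B}\Im X$. Then $p^*C\simeq\Sigma\times_{\Im\Sigma}\Im E$. For $Z\to B$, the space $\operatorname{Map}_B(Z,C)=\operatorname{Map}_{\Im B}(\Im Z,\Im X)$ is unchanged when $Z$ is replaced by $Z\times_B\Sigma$. So $u_C$ is an equivalence, and hence so is $\epsilon_{p^*C}$.

The composite $JE\to Jp^*C\simeq p^*C$ is $n$-truncated. It equals $\epsilon_E$ followed by the $n$-truncated map $E\to p^*C$. Therefore $\epsilon_E$ is $n$-truncated.

As in Lemma 2.3, it follows that $u_X:X\to p_*E$ is $(n-1)$-truncated. If $n=0$, we are done. Otherwise apply Lemma 2.3(3) to $u_X$, and compose with $p_*E\to B$. ∎

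## 3. Homogeneous stacks and infinitesimal simplices

From now on, $\mathbf H$ is the $\infty$-topos of hypercomplete sheaves on the site of spaces $S=U\times D_W$. Here $U$ is open in some $\mathbb R^m$, $W$ is a Weil algebra, and $S$ has function algebra $C^\infty(U)\otimes W$. Covers come from open covers of $U$. The 0-truncated objects form the Cahiers topos. We write $\mathcal O$ for the sheaf of functions.

We use the following standard facts.

- The stalks $\operatorname{colim}_{U\ni0}F(U\times D_W)$ preserve colimits and finite limits, and jointly detect equivalences.
- The cohomology of $U\times D_W$ is ordinary sheaf cohomology on the space $U$.
- We have $\Im F(U\times D_W)=F(U)$. In particular, $\Im$ preserves limits and colimits.

### 3.1. Homogeneity

Call a pullback square of Weil algebras $W=W_1\times_{W_0}W_2$ *admissible* if $W_1\to W_0$ is surjective. A stack $F$ is **homogeneous** if
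$$F(S\times D_W)\longrightarrow F(S\times D_{W_1})\times_{F(S\times D_{W_0})}F(S\times D_{W_2})$$
is an equivalence for all $S$ and all admissible squares. This is the strong form of Schlessinger's condition [Sc].

A morphism $\mathcal E\to Z$ is homogeneous if, for every map $S\times D_W\to Z$, the same condition holds for the spaces of sections $\Gamma(-,\mathcal E)$. If $Z$ is homogeneous, this is equivalent to homogeneity of $\mathcal E$.

Homogeneous morphisms are stable under base change. Homogeneity can also be checked after base change along an effective epimorphism, because the condition is local on $S$.

Manifolds are homogeneous: in a chart, this says that tensoring with $\mathcal O(S)$ preserves pullbacks of vector spaces. Homogeneous stacks are closed under limits. They therefore include infinite jet bundles and the zero loci of arbitrary families of functions on them. Microlinear sheaves are homogeneous by definition.

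**Lemma 3.1.** *The stack of a Lie $\infty$-groupoid is homogeneous.*

*Proof.* Let $M_\bullet$ be a simplicial manifold whose horn maps are surjective submersions. Let $A$ be the algebra of germs of functions at a point of $S$. The corresponding stalk of $|M_\bullet|$ on $S\times D_W$ is the simplicial set $M_\bullet(A\otimes W)$ of germs of maps.

An admissible square gives a strict pullback of these simplicial sets. The map $M_\bullet(A\otimes W_1)\to M_\bullet(A\otimes W_0)$ is a Kan fibration, because submersions have the lifting property against nilpotent thickenings of germs. So the pullback is a homotopy pullback. ∎

In particular, $K(\mathcal O,n)$ and $K(U(1),n)$ are homogeneous.

### 3.2. Connections

Two maps $x,y:S\to\Sigma$ are *first-order neighbours* if they agree on the reduction of $S$ and, in local coordinates, $(x^a-y^a)(x^b-y^b)=0$ for all $a,b$.

Following Kock [Ko], let $\Sigma_{\langle k\rangle}\subset\Sigma^{k+1}$ be the sheaf of tuples of mutual first-order neighbours. These sheaves form a simplicial subobject of the Čech nerve of $p$. Put
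$$Z_r=\operatorname*{colim}_{[k]\in\Delta_{\le r}^{\mathrm{op}}}\Sigma_{\langle k\rangle}.$$
Then $p$ factors as $\Sigma\xrightarrow{j}Z_r\xrightarrow{q}B$, and both maps are effective epimorphisms.

A **bundle with $r$-connection** is an object $\mathcal E$ of
$$\mathbf H_{/Z_r}\simeq\lim_{[k]\in\Delta_{\le r}}\mathbf H_{/\Sigma_{\langle k\rangle}}.$$
Its underlying bundle is $j^*\mathcal E$. This follows the approach of Kock, and of Breen and Messing for gerbes [BM2].

For a 0-truncated bundle $E$ and $r\ge2$, an $r$-connection consists of isomorphisms $\nabla_{xy}:E_x\to E_y$ for neighbours $x,y$. They must satisfy $\nabla_{xx}=\mathrm{id}$, and $\nabla_{yz}\nabla_{xy}=\nabla_{xz}$ for mutual neighbours. On a fibred manifold this is a flat Ehresmann connection [Ko], that is, a Cartan distribution. In this case Theorem B recovers Marvan's description.

Define the graded cosimplicial algebra
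$$R^k=\mathbb R[x_0,\dots,x_k]\big/\big((x_i^a-x_j^a)(x_i^b-x_j^b)\big),\qquad x_i=(x_i^1,\dots,x_i^d).$$
Write $R^k_m$ for its part of polynomial degree $m$, and $N$ for the normalized cochain complex. The next lemma is due to Kock [Ko]; see also [BM1]. We include a proof to keep track of the grading.

**Lemma 3.2.** *The complex $NR^\bullet$ is the polynomial de Rham complex of $\mathbb R^d$, graded so that $x^a$ and $dx^a$ have weight one. Hence $NR_m^\bullet$ vanishes above degree $d$, and is acyclic for $m\ge1$.*

*For $U\subset\mathbb R^d$ open, $U_{\langle k\rangle}$ has the form $U\times D_W$, and $N\mathcal O(U_{\langle\bullet\rangle})$ is the smooth de Rham complex of $U$.*

*Proof.* Put $z_i=x_i-x_{i-1}$. The relations are equivalent to $z_i^az_j^b+z_j^az_i^b=0$ for all $i,j,a,b$. So $R^k$ is spanned over $\mathbb R[x_0]$ by the monomials $z_{i_1}^{a_1}\cdots z_{i_l}^{a_l}$ with both index sequences strictly increasing. These are independent, as one sees by sending $z_i^a$ to $\theta_i\xi^a$ in an exterior algebra.

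Each codegeneracy kills one $z_i$ and renumbers the others. Thus $N^kR$ is spanned by the elements
$$f(x_0)z_1^{a_1}\cdots z_k^{a_k}=f\cup\delta x^{a_1}\cup\dots\cup\delta x^{a_k}.$$
We have $\delta f=\sum_a\partial_af(x_0)z_1^a$. The Leibniz rule now identifies $\delta$ with the exterior derivative. Contraction with the Euler vector field gives acyclicity in positive weight. The smooth case is the same computation. ∎

## 4. Proofs of Theorems B and C

Write $\operatorname{Tot}_r$ for the limit over $\Delta_{\le r}$. Call a cosimplicial finite-dimensional real vector space $I^\bullet$ *$r$-acyclic* if $NI$ is acyclic and vanishes above degree $r$.

**Lemma 4.1.** *Let $\Phi$ be a functor from finite-dimensional real vector spaces to spaces that preserves finite products. If $I^\bullet$ is $r$-acyclic, then $\operatorname{Tot}_r\Phi(I^\bullet)$ is contractible.*

*Proof.* A functor from an additive category to spaces that preserves finite products lifts to an additive functor $\Phi^s$ with values in connective spectra [GGN, §2]. By additivity, $\pi_t\Phi^s(V)=M_t\otimes_{\mathbb R}V$, where $M_t=\pi_t\Phi^s(\mathbb R)$.

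Consider the finite tower of spectra $\operatorname{Tot}_k\Phi^s(I^\bullet)$, $k\le r$. Its spectral sequence has $E_1^{k,t}=M_t\otimes N^kI$ for $0\le k\le r$, and $d_1$ is induced by the differential of $NI$. So $E_2=0$ and $\operatorname{Tot}_r\Phi^s(I^\bullet)=0$. Now apply $\Omega^\infty$. ∎

The key step is that sections extend uniquely across acyclic small extensions.

**Proposition 4.2.** *Let $r\ge1$. Let $\widetilde W^\bullet\to W^\bullet$ be a levelwise surjection of cosimplicial Weil algebras. Suppose its kernel $I^\bullet$ is $r$-acyclic and is annihilated by the maximal ideals. Fix $S$, and put*
$$\widetilde P=\operatorname*{colim}_{\Delta_{\le r}^{\mathrm{op}}}S\times D_{\widetilde W^\bullet},\qquad P=\operatorname*{colim}_{\Delta_{\le r}^{\mathrm{op}}}S\times D_{W^\bullet}.$$
*For every homogeneous $\mathcal E\to\widetilde P$, the restriction $\Gamma(\widetilde P,\mathcal E)\to\Gamma(P,\mathcal E)$ is an equivalence.*

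*Proof.* Given $k\le r$ and a homomorphism $\widetilde W^k\to A$ to a Weil algebra, let $\Gamma(A)$ be the space of sections of $\mathcal E$ over
$$S\times D_A\to S\times D_{\widetilde W^k}\to\widetilde P.$$
This is a functor on the ordinary category of pairs $([k],\widetilde W^k\to A)$. It sends a square to a pullback whenever the underlying square of algebras $A$ is admissible.

Put $G^k=\Gamma(\widetilde W^k)$ and $F^k=\Gamma(W^k)$. Let $F_{\mathrm{im}}^k\subset F^k$ be the union of the components hit by $G^k$. We show that both maps
$$\operatorname{Tot}_rG\to\operatorname{Tot}_rF_{\mathrm{im}}\to\operatorname{Tot}_rF$$
are equivalences.

*Step 1: the first map.* The augmentations $\widetilde W^k\to\mathbb R$, $w\mapsto\bar w$, give a cocone from the constant diagram $S$ to $\widetilde P$. Since $\Delta_{\le r}$ is weakly contractible, this amounts to a map $S\to\widetilde P$. Put $\Gamma_0=\Gamma(S,\mathcal E)$.

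For a finite-dimensional vector space $V$, make the square-zero extension $\mathbb R\oplus V$ a $\widetilde W^k$-algebra through the augmentation. Then $\Phi(V)=\Gamma(\mathbb R\oplus V)$ is independent of $k$. By homogeneity, $\Phi$ preserves finite products as a functor to spaces over $\Gamma_0$.

Let $V_{(l)}=V^{l+1}/V$ be the quotient by the diagonal. This is a simplicial vector space with $V_{(0)}=0$. Put $\Psi(V)=|\Phi(V_{(\bullet)})|$. Realization commutes with finite products over $\Gamma_0$, so $\Psi$ also preserves them. Applying Lemma 4.1 to each fibre over $\Gamma_0$ gives
$$\operatorname{Tot}_r\Psi(I^\bullet)\simeq\Gamma_0.\tag{1}$$

We now suppress $k$, since all constructions are natural in it. Let $\widetilde W_{(l)}$ be the $(l+1)$-fold fibre product of $\widetilde W$ over $W$, with the diagonal $\widetilde W$-algebra structure. By homogeneity, $\Gamma(\widetilde W_{(\bullet)})$ is the Čech nerve of $G\to F$. Its realization is therefore $F_{\mathrm{im}}$.

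Because the maximal ideal annihilates $I$, the formula
$$(w_0,\dots,w_l)\longmapsto\big(\bar w_0,\ [(w_i-w_0)_i]\big)$$
defines a map of simplicial $\widetilde W$-algebras $\widetilde W_{(\bullet)}\to\mathbb R\oplus I_{(\bullet)}$. Together with any one of the projections to $\widetilde W$, it gives an isomorphism
$$\widetilde W_{(l)}\cong\widetilde W\times_{\mathbb R}(\mathbb R\oplus I_{(l)}).$$
So the naturality squares of $\Gamma(\widetilde W_{(\bullet)})\to\Phi(I_{(\bullet)})$ are pullbacks for all vertex maps. By pasting, they are pullbacks for all simplicial operators.

Descent for cartesian transformations [HTT, 6.1.3.9] now gives
$$G^\bullet\simeq F_{\mathrm{im}}^\bullet\times_{\Psi(I^\bullet)}\Gamma_0.$$
Applying $\operatorname{Tot}_r$ and using (1), we get $\operatorname{Tot}_rG\simeq\operatorname{Tot}_rF_{\mathrm{im}}$.

*Step 2: the second map.* Let $s\in\operatorname{Tot}_rF$, with components $s^k\in F^k$. We must show that each $s^k$ lies in $F^k_{\mathrm{im}}$. Each $s^k$ is homotopic to an iterated coface of $s^0$, so it suffices to lift $s^0$ to $G^0$.

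The map $(d^0,d^1):I^0\oplus I^0\to I^1$ is injective. Indeed, suppose $d^0a+d^1b=0$. Applying the codegeneracy gives $b=-a$, and then $a\in H^0(NI)=0$. We may therefore choose a linear map $\rho:I^1\to I^0$ with $\rho d^0=\mathrm{id}$ and $\rho d^1=0$.

The subspace $\ker\rho$ is an ideal of $\widetilde W^1$. Put $A=\widetilde W^1/\ker\rho$. Then $A\to W^1$ is surjective, and $\rho$ identifies its kernel with $I^0$. The two cofaces have the following effects.

- The map $d^0$ induces an isomorphism $\widetilde W^0\cong A\times_{W^1,d^0}W^0$. Hence $G^0\simeq\Gamma(A)\times_{F^1,d^0}F^0$.
- The map $d^1:\widetilde W^0\to A$ kills $I^0$. It therefore induces a map $F^0\to\Gamma(A)$ that lifts $d^1:F^0\to F^1$.

Let $t\in\Gamma(A)$ be the image of $s^0$ under the second map. Its image in $F^1$ is $d^1s^0\simeq s^1\simeq d^0s^0$. So $t$ and $s^0$ define a point of $G^0$ lifting $s^0$. ∎

*Proof of Theorem B.* Let $\mathcal E\to Z_r$ have homogeneous underlying bundle. Since $j$ is an effective epimorphism, $\mathcal E\to Z_r$ is homogeneous. We claim that the counit $q^*q_*\mathcal E\to\mathcal E$ is an equivalence.

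It suffices to check this on sections over $jx$, where $x:S\to\Sigma$ lands in a chart. There the counit is the restriction
$$\Gamma(S\times_BZ_r,\mathcal E)\longrightarrow\Gamma(S,\mathcal E)\tag{2}$$
along $(\mathrm{id},jx)$.

Put $W_m^\bullet=R^\bullet/R^\bullet_{>m}$. A point of $S\times_B\Sigma_{\langle k\rangle}$ has the form $(s;\,x(s)+v_0,\dots,x(s)+v_k)$, where the $v_i$ are nilpotent and are mutual neighbours. Hence, as simplicial sheaves,
$$S\times_B\Sigma_{\langle\bullet\rangle}\cong\operatorname*{colim}_m\,S\times D_{W_m^\bullet}.$$
Colimits are universal, so $S\times_BZ_r=\operatorname{colim}_mP_m$, where $P_m=\operatorname{colim}_{\Delta_{\le r}^{\mathrm{op}}}S\times D_{W_m^\bullet}$. Here $P_0=S$, and (2) is the projection $\lim_m\Gamma(P_m,\mathcal E)\to\Gamma(P_0,\mathcal E)$.

For $m\ge1$, the kernel of $W_m^\bullet\to W_{m-1}^\bullet$ is $R_m^\bullet$. It is annihilated by the maximal ideals, and it is $r$-acyclic by Lemma 3.2, since $r\ge d$. By Proposition 4.2, every map in the tower $\Gamma(P_m,\mathcal E)$ is an equivalence. This proves the claim.

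In particular, $q_*\mathcal E$ has the same underlying bundle as $\mathcal E$. So $q^*\dashv q_*$ restricts to the subcategories in the theorem, and its counit is invertible there. Since $q^*$ is conservative, the triangle identity shows that the unit is invertible too. ∎

*Proof of Theorem C.* Write $X^A$ for exponentials in $\mathbf H_{/B}$. By Theorem B, $X\simeq q_*q^*X=X^{Z_d}$. Consider the tower
$$X\simeq X^{Z_d}\to X^{Z_{d-1}}\to\dots\to X^{Z_0}=p_*E\to B.$$
The last map is a PDE morphism. We show that the other $d$ maps are as well.

The $Z_k$ form the skeletal filtration of a geometric realization. So there are pushouts $Z_k=Z_{k-1}\sqcup_{A_k}\Sigma_{\langle k\rangle}$, where $A_k\to\Sigma_{\langle k\rangle}$ is the pushout-product of the $k$-th latching map with $\partial\Delta^k\to\Delta^k$. Thus $X^{Z_k}\to X^{Z_{k-1}}$ is a base change of $X^{\Sigma_{\langle k\rangle}}\to X^{A_k}$.

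The first vertex makes $A_k\to\Sigma_{\langle k\rangle}$ a map over $\Sigma$. For any $A\to\Sigma$, adjunction gives $X^{p_!A}\simeq p_*(E^A)$, with $E^A$ formed over $\Sigma$. So $X^{\Sigma_{\langle k\rangle}}\to X^{A_k}$ has the form $p_*g$. Lemma 2.3(1) and (2) finish the proof. ∎

## 5. Lower bounds

Height is an analogue of Ganea's inductive cocategory [Ga]. We bound it below by a cup length, using an unstable form of the ghost lemma (compare [Ch]).

**Proposition 5.1.** *Let $h\geq1$, and let $\mu:A_1\otimes\dots\otimes A_h\to A$ be a map of abelian sheaves over $B$. Let $Z\to B$ be any object, and let $c_i\in H^1(Z,A_i)$ be classes that vanish on $p^*Z$. If $\mu(c_1\cup\dots\cup c_h)\ne0$, then $\operatorname{ht}K(A,n)\ge h+1$ for all $n\ge h$.*

*Proof.* Work with pointed objects of $\mathbf H_{/B}$. Call a pointed map $g$ a *ghost* if $p^*g$ is null.

**Claim.** If $X$ is pointed, $\operatorname{ht}X\le h$, and $M_h\to\dots\to M_0$ is a sequence of ghosts, then every pointed map $M_0\to X$ is null on $M_h$.

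Choose a tower of PDE morphisms $X=X_h\to\dots\to X_0=B$, and point each $X_k$ by the image of the base point. We show by induction that $M_k\to X_k$ is null. This is clear for $k=0$.

Suppose $M_{k-1}\to X_{k-1}$ is null. Then $M_{k-1}\to X_k$ factors through the fibre $F$ of $X_k\to X_{k-1}$. By Lemma 2.3(1), $F$ is a subobject of some $p_*Y$, and the base point of $F$ makes $Y$ pointed.

The composite $M_k\to M_{k-1}\to p_*Y$ is adjoint to $p^*M_k\to p^*M_{k-1}\to Y$, which is null. Since $F\to p_*Y$ is a monomorphism, $M_k\to F$ is null. This proves the claim.

Now let $\gamma:S^0\to C$ be the cofibre of $\Sigma_+\to S^0=B_+$. After applying $p^*$, the map $\Sigma_+\to S^0$ has a section. So $\gamma$ is a ghost, and so is $M\wedge\gamma$ for every pointed $M$.

Each $c_i:Z_+\to K(A_i,1)$ is null on $Z_+\wedge\Sigma_+$, so it extends to $Z_+\wedge C$. Multiplying these extensions gives a map
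$$Z_+\wedge C^{\wedge h}\longrightarrow K(A,h)=\Omega^{n-h}K(A,n)$$
whose restriction to $Z_+$ is $\mu(c_1\cup\dots\cup c_h)$.

Put $M=S^{n-h}\wedge Z_+$. The adjoint map $M\wedge C^{\wedge h}\to K(A,n)$ is not null on $M$. But $M\to M\wedge C^{\wedge h}$ is a composite of $h$ ghosts. By the claim, $\operatorname{ht}K(A,n)>h$. ∎

Parts (1) and (2) of Theorem D follow from Theorem A when $n=0$. In their proofs we assume $n\ge1$.

### Proof of Theorem D(1)

The upper bound follows from Theorems A and C and Lemma 3.1. For the lower bound we use a non-Hausdorff torus that is étale over $\Sigma$.

Let $L$ be the pushout of two copies of $\mathbb R$ along $(-\infty,0)\sqcup(1,\infty)$. It has a natural map to $\mathbb R$. Fix a chart $\mathbb R^d\subset\Sigma$, and put
$$Z=(\Im L)^d\to\Im\mathbb R^d\subset B.$$
Then $Z$ is a finite colimit of objects $\Im U$, where $U$ is a product of open intervals. Since $p^*\Im U=U$, we have $p^*Z=L^d$. Collapsing each $\Im U$ to a point gives a map $\kappa$ from $Z$ to the constant stack on the torus $(S^1)^d$.

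Apply Theorem B over $U$ to the stacks $K(\mathcal O,m)$. The sheaf $\mathcal O$ has no higher cohomology on $U_{\langle k\rangle}$. By Lemma 3.2, $H^*(\Im U,\mathcal O)$ is therefore the de Rham cohomology of $U$, which is $\mathbb R$ in degree zero.

The stacks $K(\mathbb Z,m)$ are $\Im$-local, so $H^*(\Im U,\mathbb Z)=H^*(U,\mathbb Z)=\mathbb Z$. Thus $\Im U\to *$ induces isomorphisms on cohomology with coefficients in $\mathcal O$, in $\mathbb Z$, and in $U(1)=\mathcal O/\mathbb Z$. Passing to the colimit, $\kappa$ induces isomorphisms
$$H^*((S^1)^d;\mathbb R)\cong H^*(Z,\mathcal O),\qquad H^*((S^1)^d;\mathbb R/\mathbb Z)\cong H^*(Z,U(1)).$$
The first is an isomorphism of rings.

Let $c_1,\dots,c_d\in H^1(Z,\mathcal O)$ be the standard integral generators. On $L^d$, the class $c_i$ is pulled back from the $i$-th factor $L$. There it is the Mayer–Vietoris boundary of the function equal to $0$ on $(-\infty,0)$ and $1$ on $(1,\infty)$. This function extends smoothly to $\mathbb R$, so $c_i$ vanishes on $p^*Z$.

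Take $h=\min(n,d)$, and define $\mu:\mathcal O^{\otimes h}\to U(1)$ by
$$\mu(a_1\otimes\dots\otimes a_h)=\tfrac12a_1\cdots a_h\bmod\mathbb Z.$$
The class $\mu(c_1\cup\dots\cup c_h)$ evaluates to $\tfrac12$ on a coordinate subtorus, so it is nonzero. Proposition 5.1 gives the lower bound. ∎

This also shows that the condition $r\ge d$ in Theorem B is optimal. If $q^*$ were an equivalence for some $r<d$, the proof of Theorem C would give $\operatorname{ht}(K(U(1),d)\times B)\le d$.

### Proof of Theorem D(2)

We use an analogue of the Berstein–Schwarz class (see [DR]). Let $\mathbb Q[\Sigma]$ be the free sheaf of $\mathbb Q$-vector spaces on $\Sigma\in\mathbf H_{/B}$. Let $\mathcal K$ be the kernel of the augmentation $\mathbb Q[\Sigma]\to\mathbb Q$.

The Čech cocycle $\omega(x_0,x_1)=[x_1]-[x_0]$ for the cover $p$ defines a class $c\in H^1(B,\mathcal K)$ that vanishes on $\Sigma$. We show that $c^{\cup n}\ne0$ in $H^n(B,\mathcal K^{\otimes n})$. Proposition 5.1 and Theorem A then give
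$$\operatorname{ht}K(\mathcal K^{\otimes n},n)=n+1.$$

Fix a point $a\in\Sigma$. For an abelian sheaf $A$ over $B$, put
$$C^k(A)=\operatorname*{colim}_{U\ni a}A(U_{\langle k\rangle}).$$
By Lemma 3.2, $C^k$ is a stalk functor. It is therefore exact, and it commutes with tensor products and with forming free vector spaces.

Higher cohomology of $U_{\langle k\rangle}$ vanishes in the colimit over $U$. The spectral sequence of a simplicial object thus gives
$$\operatorname*{colim}_{U\ni a}H^n(|U_{\langle\bullet\rangle}|,A)=H^n(C^\bullet(A)).$$
The resulting restriction map $H^n(B,A)\to H^n(C^\bullet(A))$ sends the class of a Čech cocycle to the class of its germ.

The cosimplicial vector space $C^\bullet(\mathcal K^{\otimes n})$ is the levelwise $n$-th tensor power of $C^\bullet(\mathcal K)$. Under the Eilenberg–Zilber and Künneth isomorphisms, $c^{\cup n}$ restricts to $[\omega]^{\otimes n}$. So it suffices to show that $[\omega]\ne0$ in $H^1(C^\bullet(\mathcal K))$.

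Since $U$ is reduced, the germ of $U\to B$ has exactly one lift to $\Sigma$. Hence $C^0(\mathcal K)=0$. Since $d\ge1$, the two vertices $x_0,x_1:U_{\langle1\rangle}\to\Sigma$ have different germs. So the germ of $\omega$ is nonzero, and it is not a coboundary. ∎

For $n>d$, this shows that homogeneity cannot be dropped from Theorem C.

### Proof of Theorem D(3)

Suppose all isotropy groups are discrete. Such a Lie groupoid is Morita equivalent to an étale one [CM, Thm. 1]. Let $M_\bullet$ be the nerve of the latter.

Its structure maps are local diffeomorphisms, so $M_\bullet\to\Im M_\bullet$ is a cartesian transformation. By descent, $\mathcal X\to\Im\mathcal X$ pulls back along the cover $\Im M_0\to\Im\mathcal X$ to $M_0\to\Im M_0$. It is therefore 0-truncated, and Theorem A(2) gives height $1$.

Conversely, suppose the isotropy group $G$ of an object $x$ has positive dimension. Choose $g\ne1$ in its identity component. Put $Z=\Im L\times\Im\mathbb R^{d-1}$, which is a union of two copies of $\Im\mathbb R^d$. Define $f:Z\to\mathcal X$ by gluing the two constant maps at $x$, using $1$ on one component of the overlap and $g$ on the other.

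The gluing function extends to a smooth map $\mathbb R^d\to G$. So $f$ becomes isomorphic to the constant map on $p^*Z$.

Assume that $\mathcal X\times B$ is a subobject of some $p_*Y$. By adjunction, $f$ is then isomorphic to the constant map on $Z$ itself. Such an isomorphism consists of two maps $\Im\mathbb R^d\to\operatorname{Aut}(x)$ that agree on one component of the overlap and differ by $g$ on the other.

Now $\operatorname{Aut}(x)$ is a subobject of the manifold of arrows. Every map from $\Im\mathbb R^d$ to a manifold has zero derivative, and so is constant. Hence $g=1$, a contradiction. ∎
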